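\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\coker}{coker}
\def\Cl{\mathrm{Cl}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\scal{\mathrm{scal}}
\def\ev{\mathrm{ev}}

\begin{document}
\title[Zero sets of harmonic spinors and Witten spinors]
{Zero sets of harmonic spinors and Witten spinors for generic metrics}
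\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all closed connected spin manifolds of dimension $n\geq3$
on which the harmonic spinors of a generic metric are nowhere zero.
There is no condition unless $4$ divides $n$, and in that case the
answer is an explicit inequality for the $\hat A$-genus. On each closed
connected spin manifold of dimension $n\geq3$ the harmonic spinors of a
generic metric are in general position. We also show that Witten spinors
have no zeros for generic asymptotically Euclidean metrics and for
generic vacuum initial data in dimension $3$. This answers a question of
Nester.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two basic sources of solutions to the equation $D^g\psi=0$.
On closed spin manifolds they are provided by the index theorem. On
asymptotically Euclidean manifolds one can prescribe their value at
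infinity, as in Witten's proof of the positive energy theorem
\cite{witten}. B\"ar \cite{baer} proved that a non-trivial solution
vanishes on a set of codimension at least~$2$, and one would like to know
what this set looks like for a generic metric.

Hermann \cite{hermann} showed that on a closed spin manifold of
dimension $2$ or $3$ the eigenspinors to non-zero eigenvalues generically
have no zeros. He used conformal deformations, which do not move the
zeros of harmonic spinors. He also gave examples in dimension $2$ and in
all dimensions divisible by $4$ in which every metric has a harmonic
spinor with a zero. Our first result decides for every manifold of
dimension at least $3$ whether such zeros can be avoided generically.
Let $R(M)$ be the space of smooth metrics on $M$ with the
$C^\infty$-topology, and let $N^0(M)$ be the set of those for which no
non-trivial harmonic spinor has a zero.

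\begin{theorem}
\label{thm_main}
Let $M$ be a closed connected spin manifold of dimension $n\geq3$.
Then $N^0(M)$ is dense in $R(M)$ if and only if one of the following
conditions holds:
\begin{enumerate}
\item $n\not\equiv0\bmod4$,
\item $n\equiv0\bmod8$ and $|\hat A(M)|\leq2^{n/2-1}-n$,
\item $n\equiv4\bmod8$ and $|\hat A(M)|\leq2^{n/2-1}-n/2$.
\end{enumerate}
In these cases $N^0(M)$ contains an open and dense set. In all other
cases its complement contains a non-empty open set.
\end{theorem}

Both open sets are open even in the $C^1$-topology. For $n=4,8,12,16$ the
bounds are $0,0,26,112$. The last assertion is not a consequence of
characteristic classes. For instance, the harmonic spinors on a K3
surface have no zeros for metrics close to a Ricci-flat one, but by
Theorem~\ref{thm_main} they do have zeros for another open set of metrics.

Where zeros occur, they generically have the simplest possible
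structure. Let $S$ be an irreducible real spinor representation, let
$\mK\in\{\mR,\mC,\mH\}$ be its commuting field, and put
$d:=\dim_\mR\mK$ and $r:=\dim_\mK S$. Let $\cH_g$ be the space of
harmonic sections of the associated bundle $SM$. Evaluation at the points
of $M$ defines a section $\ev^g$ of $\Hom_\mK(\cH_g,SM)$.

\begin{theorem}
\label{thm_position}
Let $M$ be a closed connected spin manifold of dimension $n\geq3$.
For all $g$ in an open and dense subset of $R(M)$ the section $\ev^g$ is
transverse to each submanifold of maps of fixed rank. Thus, with
$k:=\dim_\mK\cH_g$, the set where $\ev^g$ has rank $\varrho$ is empty or a
submanifold of codimension $d(k-\varrho)(r-\varrho)$.
\end{theorem}

\begin{corollary}
\label{cor_almost}
For these metrics, if $\cH_g\neq0$, almost every $\psi\in\cH_g$ is
transverse to the zero section. It is nowhere zero if $n\notin\{4,8\}$.
If $n\in\{4,8\}$ it has finitely many non-degenerate zeros.
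\end{corollary}

In general relativity the zeros of spinors matter because of Nester's
special orthonormal frames \cite{nester89}. On an asymptotically
Euclidean $3$-manifold such a frame is obtained from a Witten spinor
without zeros \cite{dmh}. Nester \cite{nester08} argued that zeros should
not be generic. Frauendiener, Nester and Szabados \cite{fns} studied the
problem on maximal, conformally flat hypersurfaces, and the question for
generic metrics is recorded as open in \cite{hermann}. We answer it, both
for metrics and for solutions of the Einstein constraint equations. The
relevant spaces and their topologies are defined in
Section~\ref{sec_witten}.

\begin{theorem}
\label{thm_witten}
Let $M$ be a connected spin manifold of dimension $3$ which is the union
of a compact set and one Euclidean end.
\begin{enumerate}
\item For an open and dense set of asymptotically Euclidean metrics
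there is a unique Witten spinor for each value at infinity, and no
non-trivial Witten spinor has a zero. This set is also dense among the
scalar-flat metrics and among the metrics with $\scal\geq0$.
\item Let $\sigma\neq0$ be a constant spinor on the end. For an open and
dense set of asymptotically Euclidean vacuum initial data $(g,K)$ the
Witten spinor with value $\sigma$ at infinity is nowhere zero.
\end{enumerate}
\end{theorem}

Genericity cannot be dropped: in Section~\ref{sec_example} we give
time-symmetric vacuum data for which all Witten spinors vanish along a
circle. Non-zero eigenvalues and non-linear Dirac equations are not
considered in this article.

Generic transversality was established by Uhlenbeck \cite{uhlenbeck} for
Laplace eigenfunctions and by Honda \cite{honda} for harmonic forms of
certain degrees. For harmonic spinors the known genericity results concern
the dimension of the kernel \cite{maier,adh}. From \cite{hermann} we take
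the idea of testing the variation of a spinor at a point against Green's
function. For general variations of the metric the obstruction is then the
vanishing of an energy-momentum tensor. We show that for a generic metric
this equation has only the obvious solutions, even locally. The proof is a
dimension count in jet spaces, a method used in a related way by Wendl
\cite{wendl} and by Doan and Walpuski \cite{dw} for Petri's condition. The
stable zeros in Theorem~\ref{thm_main} are produced by rapidly oscillating
metrics, in the spirit of small amplitude homogenization \cite{tartar}.

Section~\ref{sec_prelim} fixes the notation and collects the tools we
quote. The local result on the energy-momentum tensor is proved in
Section~\ref{sec_local}. Closed manifolds are treated in
Section~\ref{sec_closed} and Witten spinors in Section~\ref{sec_witten}.

\section{Preliminaries}
\label{sec_prelim}

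\subsection{Real spinor bundles}

We refer to \cite{lm} for the facts in this subsection.
Let $\Cl_n=\Cl_n^0\oplus\Cl_n^1=\bigoplus_q\Lambda^q$ be the real Clifford
algebra of $\mR^n$, with $v\cdot v=-|v|^2$. Let $*$ be the
anti-automorphism with $v^*=-v$ for $v\in\mR^n$. An odd element is
self-adjoint if it has only components of degree $\equiv3\bmod4$, and
skew-adjoint if it has only components of degree $\equiv1\bmod4$. We write
$[u]_0$ for the scalar part of $u$ and put $\langle u,v\rangle:=[uv^*]_0$.
Then $\langle cu,v\rangle=\langle u,c^*v\rangle$ and
$\langle ua,v\rangle=\langle u,va^*\rangle$.

On a Riemannian spin manifold $(M,g)$ we use the bundle
\[
\fS=\fS^0\oplus\fS^1:=\mathrm{P}_{\Spin}(M,g)\times_{\Spin(n)}\Cl_n .
\]
It carries Clifford multiplication from the left and a parallel action of
$\Cl_n$ from the right. The Dirac operator $D=D^g$ commutes with the right
action and exchanges $\fS^0$ and $\fS^1$. A spin frame identifies $\fS_x$
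with $\Cl_n$. For $\Psi,\Phi\in\fS_x$ the element
$\Psi\Phi^*\in\Cl(T_xM)$ does not depend on the frame. The same is true of
the invertibility of $\Phi$ and of $\Phi^{-1}\Psi\in\Cl_n$.

An irreducible real spinor representation has the form
$S=\Cl_n^0\epsilon$ for a minimal idempotent $\epsilon$ of the semisimple
algebra $\Cl^0_n$. Then $\mK=\epsilon\Cl_n^0\epsilon$ and
$SM=\fS^0\epsilon$. The complex spinor bundle $\Sigma M$ is, as a real
bundle, a direct sum of bundles $SM$, and its harmonic spinors split
accordingly. So $g\in N^0(M)$ if and only if $\ev^g$ is everywhere
injective for every $S$.

There is only one $S$ unless $4$ divides $n$. In that case there are two,
$S^+$ and $S^-$, and $\Cl_n=\End_\mK(S^+\oplus S^-)$. In particular every
$\mK$-linear map $S^+\to S^-$ is the action of a self-adjoint odd element.
On a closed manifold we label them so that the index of $D$ on $S^+M$ is
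non-negative.

\begin{theorem}[\cite{maier,adh}]
\label{thm_adh}
Let $M$ be a closed connected spin manifold. The set $R_{\min}(M)$ of
metrics for which $\dim\ker D^g$ is minimal is open in the $C^1$-topology
and dense in $R(M)$. For $g\in R_{\min}(M)$ the number
$k=\dim_\mK\cH_g$ is given by the table below, where $S=S^+$ if $4$
divides $n$. In all other dimensions, and for $S=S^-$, one has $k=0$.
\[
\begin{array}{c|cccc}
n\bmod8&0&1&2&4\\ \hline
\mK&\mR&\mR&\mC&\mH\\
r&2^{n/2-1}&2^{(n-1)/2}&2^{n/2-1}&2^{n/2-2}\\
k&|\hat A(M)|&\alpha(M)&\alpha(M)&|\hat A(M)|/2
\end{array}
\]
Here $\alpha(M)\in\{0,1\}$ is the mod $2$ index.
\end{theorem}

\subsection{Variation of the metric}

Spinors for the metrics $g+th$ are identified with spinors for $g$ by the
fibrewise isometries of Bourguignon and Gauduchon \cite{bg}. A dot denotes
the derivative at $t=0$. An orthonormal frame $(e_i)$ moves by
$\dot e_i=-\frac12h(e_i)$. Writing $\nabla_j:=\nabla_{e_j}$ one has
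\begin{align}
\label{eq_nabla}
\dot\nabla_X&=\frac14\sum_{i\neq j}(\nabla_ih)(X,e_j)\,e_i\cdot e_j,\\
\label{eq_dirac}
\dot D&=-\frac12\sum_{i,j}h_{ij}\,e_i\cdot\nabla_j
+\frac14(d\tr h-\dive h)\cdot{},
\end{align}
where $\dive h=\sum_i(\nabla_ih)(e_i,\cdot)$. For two spinors $\Psi$,
$\Phi$ and $w\in\Cl(T_xM)$ we put
\[
b(w):=\langle w\Psi,\Phi\rangle+\langle\Psi,w\Phi\rangle,\qquad
b_j(w):=\langle w\nabla_j\Psi,\Phi\rangle+\langle\Psi,w\nabla_j\Phi\rangle .
\]
The energy-momentum tensor $T=T(\Psi,\Phi)$ is the symmetric part of
$(b_j(e_i))_{ij}$. Its trace is
$\langle D\Psi,\Phi\rangle+\langle\Psi,D\Phi\rangle$. If $h$ has compact
support, integration by parts gives
\begin{equation}
\label{eq_pairing}
\int\langle\dot D\Psi,\Phi\rangle
=-\frac14\int\langle h,T\rangle
-\frac14\int\tr h\,\big(\langle D\Psi,\Phi\rangle-\langle\Psi,D\Phi\rangle\big).
\end{equation}
These formulas also hold on $\Sigma M$, with the real part of the
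Hermitian product.

\subsection{Further tools}

Let $V$ be a smooth bundle homomorphism. By Aronszajn's theorem
\cite{aronszajn}, applied to $D(D+V)$, a non-trivial solution of
$(D+V)\psi=0$ on a connected manifold vanishes only to finite order at
each point. We refer to this as unique continuation.

Let $n\geq3$ and let $\Phi$ be a distribution with
$(D+V)\Phi=\gamma\delta_p$ near $p$. Use normal coordinates at $p$, the
frame obtained from the coordinate frame by the Bourguignon--Gauduchon
map, and the corresponding trivialization of the spinor bundle. We call
this a normal trivialization. In it the frame is
$e_i=\partial_i+O(|x|^2)$, its connection coefficients are $O(|x|)$, and
Clifford multiplication by $e_i$ is a constant matrix $E_i$. The standard
parametrix gives
\begin{equation}
\label{eq_green}
\Phi(x)=-\frac{x\cdot\gamma}{\omega_{n-1}|x|^n}+\Phi_1(x),\qquad
|\partial^\alpha\Phi_1(x)|\leq C_\alpha|x|^{2-n-|\alpha|},
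\end{equation}
where $\omega_{n-1}$ is the volume of the unit sphere (compare
\cite[Section~3]{hermann}).

We say that a section of $\Hom_\mK(\mK^k,SM)$ is \emph{in general
position} if it is transverse to the maps of rank $\varrho$ for every
$\varrho$. The normal space of this submanifold at a map $E$ is
$\Hom_\mK(\ker E,\coker E)$. The submanifolds form a Whitney
stratification. Hence general position on a compact set is an open
condition in the $C^1$-topology, and the hypothesis of the next lemma
persists under small changes of $p$ and $t$. The parametric
transversality theorem \cite{hirsch} therefore yields the following.

\begin{lemma}
\label{lem_param}
Let $E_t$ be a section of $\Hom_\mK(\mK^k,SM)$ depending smoothly on $t$
near $0\in\mR^l$, and let $Q\subset M$ be compact. Suppose that for each
$p\in Q$ the derivatives $\partial_{t_i}E_t(p)|_{t=0}$ span
$\Hom_\mK(\ker E_0(p),\coker E_0(p))$. Then $E_t$ is in general position
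on $Q$ for almost all small $t$.
\end{lemma}

\section{The energy-momentum tensor for generic metrics}
\label{sec_local}

Let $(M,g_0)$ be a Riemannian spin manifold of dimension $n\geq3$ and let
$\Omega\subset M$ be open and relatively compact. The metrics which equal
$g_0$ outside $\Omega$ form a Baire space $R(\Omega)$ in the
$C^\infty$-topology. A \emph{harmonic pair} on an open set $U$ consists of
harmonic sections $\Psi$ of $\fS^0|_U$ and $\Phi$ of $\fS^1|_U$.

\begin{theorem}
\label{thm_local}
For all $g$ in a residual subset of $R(\Omega)$ the following holds.
Let $(\Psi,\Phi)$ be a harmonic pair on a connected open set
$U\subset\Omega$ such that $\Phi$ is everywhere invertible and
$T(\Psi,\Phi)=0$. Then $\Psi=\Phi a$ for a constant $a\in\Cl_n^1$.
\end{theorem}

\subsection{A dimension count in jet spaces}

We call $(\xi,H)$ \emph{admissible} if $\xi$ is a unit vector and $H$ is a
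trace-free symmetric endomorphism with $H\xi=0$. An $\SO(n)$-invariant
subspace $\cW\subset\Hom(\mR^n,\Cl_n^1)$ defines a subbundle of
$\Hom(TM,\Cl(TM))$, which we also denote by $\cW$.

\begin{lemma}
\label{lem_jets}
Fix $q\equiv3\bmod4$ and such a space $\cW$. For all $g$ in a residual
subset of $R(\Omega)$, all harmonic pairs on an open set $U\subset\Omega$
and all admissible $(\xi,H)$ the following implications hold.
\begin{enumerate}
\item If $b(c)=0$ on $U$ for all $c\in\Lambda^q$, then
\[
\sum_jb_j(c\cdot\xi\cdot He_j)=0\quad\text{on $U$ for all }c\in\Lambda^q .
\]
\item If $\sum_jb_j(w(e_j))=0$ on $U$ for all $w\in\cW$, then
\[
b\Big(\sum_jw(e_j)\cdot\xi\cdot He_j\Big)=0\quad\text{on $U$ for all }w\in\cW .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In either case write the hypothesis as $C=0$, where $C$ is a vector-valued
expression in the $1$-jets of $g$, $\Psi$ and $\Phi$. Consider any metric
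and harmonic pair such that $C=0$ near a point $p$, while the conclusion
fails at $p$ for some $(\xi_0,H_0)$ and some $c$ or $w$. Let $C_0$ be the
component of $C$ belonging to this $c$ or $w$. Let $s(\xi,H)$ be the left
hand side of the conclusion at $p$, regarded as a bilinear expression in
$\xi$ and $H$. We work in a normal trivialization at $p$.

\emph{Step 1. Let $m\geq1$ and $N>m$, and let $f_0$ be a homogeneous
polynomial of degree $m$. There is a variation $(h,\dot\Psi,\dot\Phi)$
which solves the linearized Dirac equations up to $O(|x|^N)$ and satisfies
$\dot C=O(|x|^m)$ and $\dot C_0=f_0+O(|x|^{m+1})$.}

The Euclidean Dirac operator maps the homogeneous polynomial spinors of
degree $l+1$ onto those of degree $l$. Hence an error $O(|x|^l)$ in a
linearized Dirac equation can be reduced to $O(|x|^N)$ by a correction of
size $O(|x|^{l+1})$.

Put $\pi:=|\xi|^2\mathrm{Id}-\xi\otimes\xi$ and
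\[
\Theta(\xi):=\pi H_0\pi-\tfrac1{n-1}\tr(\pi H_0)\,\pi .
\]
This is a homogeneous polynomial of degree $4$ with $\tr\Theta(\xi)=0$,
$\Theta(\xi)\xi=0$ and $\Theta(\xi_0)=H_0$. So
$\theta(\xi):=s(\xi,\Theta(\xi))$ is a non-zero homogeneous polynomial of
degree $5$. The operator $\theta(\partial)$ maps the homogeneous
polynomials of degree $m+5$ onto those of degree $m$, since its adjoint is
multiplication by $\theta$. For $f$ homogeneous of degree $m+5$ put
$h':=\Theta(\partial)f$. This matrix of polynomials has degree $m+1$, is
trace-free, and satisfies $\sum_i\partial_ih'_{ij}=0$. We regard such
matrices as tensors by means of the frame $(e_i)$.

In case (2) take $h:=h'$. By \eqref{eq_dirac}, $\dot D\Psi$ and
$\dot D\Phi$ are $O(|x|^{m+1})$, so we can choose $\dot\Psi$ and
$\dot\Phi$ of size $O(|x|^{m+2})$. Only \eqref{eq_nabla} contributes to
$\dot C$ in degree $m$, and we obtain
\[
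\dot C_0=\frac14\sum_{i,j,l}\partial_ih'_{jl}\,b\big(w(E_j)E_iE_l\big)\big|_p
+O(|x|^{m+1})=\frac14\theta(\partial)f+O(|x|^{m+1}).
\]

In case (1) take $h:=\sum_l\partial_l^2h'$, which has degree $m-1$, and
\[
\dot\Psi:=-\frac12\sum_{i,j,l}\partial_lh'_{ij}\,E_lE_i\nabla_j\Psi(p),
\]
and define $\dot\Phi$ in the same way. Since $\tr h=0$ and
$\dive h=O(|x|^m)$, the linearized equations hold up to $O(|x|^m)$. After
a correction of size $O(|x|^{m+1})$ they hold up to $O(|x|^N)$. As
$c^*=c$, we find
\[
\dot C_0=-\sum_{i,j,l}\partial_lh'_{ij}\,b_j(cE_lE_i)\big|_p+O(|x|^{m+1})
=-\theta(\partial)f+O(|x|^{m+1}).
\]
In both cases the same computation shows that all components of $\dot C$
are $O(|x|^m)$. A suitable choice of $f$ completes Step 1.

\emph{Step 2.} Cover $\Omega$ by countably many coordinate balls, and
consider one of them. For each metric we trivialize $\fS$ by means of the
orthonormalized coordinate frame. Let $J^N$ be the manifold of $N$-jets of
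metrics over the ball. Let $Y^N$ be the set of $N$-jets of triples
$(g,\Psi,\Phi)$ for which the $(N-1)$-jets of $D^g\Psi$ and $D^g\Phi$
vanish. The Dirac equation can be solved for the $x_1$-derivative. So
these conditions express all derivatives of the spinors involving $x_1$
smoothly in terms of the others and of the jet of $g$. Thus $Y^N$ is a
vector bundle over $J^N$ of rank $\nu:=2^n\binom{N+n-1}{n-1}$. The
$(N-1)$-jet of $C$ is a smooth vector-valued function $F$ on $Y^N$.

The variations of Step 1 give tangent vectors of $Y^N$. Because $C$
vanishes near $p$, the derivative $\dot C$ changes only by an invertible
matrix-valued function when the trivializations are changed. Taking all
$1\leq m\leq N-1$, we conclude that at the jet of any counterexample
\[
F=0\quad\text{and}\quad\operatorname{rank}dF\geq\binom{N+n-1}{n}-1 .
\]
This lower bound grows like $N^n$, whereas $\nu$ grows like $N^{n-1}$. Fix
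$N$ so large that it exceeds $\nu+n$. Then the jets of counterexamples lie
in countably many compact subsets $Z$ of submanifolds of $Y^N$ of
codimension $\nu+n+1$, that is, of dimension $\dim J^N-n-1$.

For each $Z$, the metrics whose $N$-jet lies in the projection of $Z$ at
some point form a closed subset of $R(\Omega)$. This subset is nowhere
dense. Indeed, consider the metrics $g+\chi P$, where $\chi$ is a cut-off
function equal to $1$ near the base points of $Z$, and $P$ is a small
symmetric matrix of polynomials of degree at most $N$. The space of these
$P$ has dimension $\dim J^N-n$. The bad $P$ lie in a smooth image of a
manifold of smaller dimension, and so form a null set.
\end{proof}

\subsection{Proof of Theorem \ref{thm_local}}

For $q\equiv3\bmod4$ let $\cW_q$ be the span of the maps
$X\mapsto c\cdot\xi\cdot HX$ with $c\in\Lambda^q$ and $(\xi,H)$
admissible. Let $g$ satisfy Lemma~\ref{lem_jets} for all these $q$ and
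$\cW_q$, and for the space $\cW$ of symmetric endomorphisms of $\mR^n$.
We claim that on $U$
\begin{equation}
\label{eq_all}
b(c)=0,\qquad\sum_jb_j(c\cdot\xi\cdot He_j)=0
\end{equation}
for all self-adjoint odd $c$ and all admissible $(\xi,H)$.

The equation $T=0$ is the hypothesis of Lemma~\ref{lem_jets}(2) for $\cW$.
Choose $w=e_2\otimes e_2$, $\xi=e_1$ and
$H=e_2\otimes e_3+e_3\otimes e_2$. We obtain $b(e_2e_1e_3)=0$ in every
frame, so $b$ vanishes on $\Lambda^3$. Now suppose that $b$ vanishes on
$\Lambda^q$. Part (1) of the lemma gives the second equation of
\eqref{eq_all} for $c\in\Lambda^q$. Part (2), applied to $\cW_q$, then
gives
\[
b\Big(c\cdot\sum_j\xi\cdot He_j\cdot\xi'\cdot H'e_j\Big)=0
\]
for all admissible $(\xi,H)$ and $(\xi',H')$. If $q+4\leq n$, take
$c=e_5\cdots e_{q+4}$, $\xi=e_1$, $\xi'=e_2$ and
\[
H=e_3\otimes e_3-e_4\otimes e_4,\qquad H'=e_3\otimes e_4+e_4\otimes e_3 .
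\]
The sum equals $-2e_1e_2e_3e_4$, so $b$ vanishes on $\Lambda^{q+4}$.
This proves \eqref{eq_all} by induction.

Write $\Psi=\Phi a$ with $a\colon U\to\Cl_n^1$. For self-adjoint $c$ we
have $b(c)=2\langle c,\Phi a^*\Phi^*\rangle$. Hence $\Phi a^*\Phi^*$ is
skew-adjoint, and so $a^*=-a$. Put $\beta_j:=\Phi\,(e_j(a))\,\Phi^*$.
These elements have only components of degree $\equiv1\bmod4$. Since
$\Psi$ and $\Phi$ are harmonic,
\begin{equation}
\label{eq_beta}
\sum_je_j\cdot\beta_j=0 .
\end{equation}
The terms of $b_j(w)$ containing $\nabla_j\Phi$ add up to
$\langle w\nabla_j\Phi,\Phi(a^*+a)\rangle=0$. Therefore
$b_j(w)=[w\beta_j]_0$.

Suppose that the $\beta_j$ do not all vanish at some point. Let $l$ be the
lowest degree which occurs there, let $\gamma_j$ be the component of
$\beta_j$ of degree $l$, and put $\gamma_X:=\sum_jX_j\gamma_j$. By
\eqref{eq_beta},
\begin{equation}
\label{eq_gamma}
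\sum_je_j\wedge\gamma_j=0,\qquad\sum_j\iota_{e_j}\gamma_j=0 .
\end{equation}
We show that $\iota_X\gamma_X=0$ for all $X$. For $l=1$ this is the
equation $T(X,X)=0$. For $l\geq5$ we use \eqref{eq_all} with
$c\in\Lambda^{l-2}$. It says that the component of degree $l-2$ of
$\sum_j\xi\cdot He_j\cdot\beta_j$ vanishes, and this component is
$\sum_j\iota_\xi\iota_{He_j}\gamma_j$. So the quadratic form
$X\mapsto\iota_\xi\iota_X\gamma_X$ on $\xi^\perp$ has no trace-free part.
Its trace vanishes by \eqref{eq_gamma}. Thus
$\iota_\xi\iota_X\gamma_X=0$ for all $\xi\perp X$, and trivially for
$\xi=X$. Hence $\iota_X\gamma_X=0$.

It follows that $\gamma_X(X_1,\dots,X_l)$ is alternating in all $l+1$
arguments. By the first equation of \eqref{eq_gamma} it is zero, a
contradiction. So all $\beta_j$ vanish, and $a$ is constant.\qed

\section{Zero sets of harmonic spinors}
\label{sec_closed}

\subsection{General position}

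The next proposition does not require $M$ to be compact, and we will use
it again for Witten spinors. We write $\dot D_h$ for the operator
\eqref{eq_dirac}.

\begin{proposition}
\label{prop_onto}
Let $M$ be connected, let $g$ satisfy the conclusion of
Theorem~\ref{thm_local}, and let $U\subset\Omega$ be an open neighborhood
of a point $p$. Let $\fH$ be a finite-dimensional $\Cl^0_n$-module of
harmonic sections of $\fS^0$ on $M$. Let
$G\colon C_c^\infty(U,\fS^1)\to C^\infty(M,\fS^0)$ be continuous and
$\Cl_n^0$-linear, with $GD\zeta=\zeta$ for all
$\zeta\in C_c^\infty(U,\fS^0)$. Then every $\Cl^0_n$-linear map
$\fH\to\fS_p^0$ is of the form
\[
\Psi\mapsto(G\dot D_h\Psi)(p)
\]
for some $h$ with compact support in $U\setminus\{p\}$.
\end{proposition}

\begin{proof}
Let $s\in\fS^0_p$ correspond to $1\in\Cl_n$ in some spin frame. Every real
linear functional on $\Hom_{\Cl^0_n}(\fH,\fS^0_p)$ has the form
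\[
E\mapsto\sum_i\langle E\Psi_i,sa_i\rangle=\langle E\Psi,s\rangle,
\qquad\Psi:=\sum_i\Psi_ia_i^*,
\]
with $\Psi_i\in\fH$ and $a_i\in\Cl_n^0$. Suppose that it annihilates all
maps of the stated form. We have to show that $\Psi=0$.

Define a distribution $\Phi$ on $U$ by
$\int\langle\zeta,\Phi\rangle=\langle(G\zeta)(p),s\rangle$. Then
$D\Phi=s\delta_p$. By assumption
$\int\langle\dot D_h\Psi,\Phi\rangle=0$ for all $h$ supported in
$U\setminus\{p\}$, so $T(\Psi,\Phi)=0$ there by \eqref{eq_pairing}.
By \eqref{eq_green}, $\Phi$ is invertible on a punctured ball around $p$.
Theorem~\ref{thm_local} gives $\Psi=\Phi a$ on this set, with $a$ constant.
As $\Psi$ is bounded, \eqref{eq_green} forces $a=0$. Hence $\Psi=0$ by
unique continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_position}]
On $R_{\min}(M)$ the harmonic spinors depend continuously on the metric,
and smoothly along finite-dimensional smooth families. So the metrics in
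$R_{\min}(M)$ for which $\ev^g$ is in general position form an open set.
By Theorems \ref{thm_adh} and \ref{thm_local}, with $\Omega=M$, it
suffices to approximate by such metrics any $g\in R_{\min}(M)$ which
satisfies the conclusion of Theorem~\ref{thm_local}.

Let $\fH$ be the space of all harmonic sections of $\fS^0$, so that
$\cH_g=\fH\epsilon$. Given $p$, choose a neighborhood $U$ of $p$ and a
non-empty open set $O$ disjoint from $U$. By unique continuation the
$L^2(O)$-product is positive definite on $\fH$. Let
$\Pi\colon C^\infty(M,\fS^0)\to\fH$ be the orthogonal projection for this
product. Let $G_0$ be the Green operator of $D$, and put $G:=(1-\Pi)G_0$.
Then $GD=1-\Pi$. Since $\Pi$ annihilates sections supported in $U$,
Proposition~\ref{prop_onto} applies.

Let $\Psi_t$ be a smooth family of harmonic spinors for $g+th$ with
$\Psi_0=\Psi$. Then $D\dot\Psi=-\dot D_h\Psi$, and hence
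\[
\dot\Psi(p)=-(G\dot D_h\Psi)(p)+(\Pi\dot\Psi)(p).
\]
For $\Psi_t\in\cH_{g+th}$ the last term lies in the image of $\ev^g(p)$.
Since $\Cl_n^0$ is semisimple, every $\mK$-linear map
$\fH\epsilon\to\fS_p^0\epsilon$ extends to a $\Cl^0_n$-linear map
$\fH\to\fS^0_p$. By Proposition~\ref{prop_onto} the variations of
$\ev^g(p)$ therefore span $\Hom_\mK(\ker\ev^g(p),\coker\ev^g(p))$.
By compactness, finitely many tensors $h_1,\dots,h_l$ achieve this at all
points of $M$. Now apply Lemma~\ref{lem_param} to the metrics
$g+\sum_it_ih_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_almost}]
Let $\psi\in\cH_g\setminus\{0\}$ and $\psi(x)=0$. By general position the
derivative of $\ev^g$ maps $T_xM$ onto
$\Hom_\mK(\ker\ev^g(x),\coker\ev^g(x))$. Evaluating on $\psi$, we see that
$\nabla\psi$ maps $T_xM$ onto $\coker\ev^g(x)$. So
$(x,\psi)\mapsto\psi(x)$ is transverse to the zero section on
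$M\times(\cH_g\setminus\{0\})$, and the parametric transversality theorem
applies. In the table of Theorem~\ref{thm_adh} one has $dr=n$ for $n=4,8$,
and $dr>n$ for all other $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, first part]
Suppose that one of the conditions (1)--(3) holds. By
Theorem~\ref{thm_adh}, either $k=0$, or $k\leq r$ and $d(r-k+1)>n$. In the
second case all strata of non-injective maps have codimension greater than
$n$. So $\ev^g$ is everywhere injective for the metrics of
Theorem~\ref{thm_position}. Thus the set $N^0(M)\cap R_{\min}(M)$ is dense,
and it is open in the $C^1$-topology.
\end{proof}

\subsection{Harmonic spinors with stable zeros}

Now suppose that none of the conditions (1)--(3) holds. Then $4$ divides
$n$. If $k>r$, every metric has a harmonic spinor vanishing at any given
point. So we may assume
\begin{equation}
\label{eq_range}
1\leq k\leq r,\qquad d(r-k+1)\leq n .
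\end{equation}
By Theorem~\ref{thm_position} there is a metric $g\in R_{\min}(M)$ for
which $\ev^g$ is injective at some point $p$. Both properties are open in
the $C^1$-topology. So we may assume that $g$ is flat on a ball $B$ around
$p$, on which we use Euclidean coordinates and the standard
trivialization. In this subsection $D$ is the operator from sections of
$S^+M$ to sections of $S^-M$. Its index over $\mK$ is $k$.

We first create zeros by adding a potential from the space
\[
\cV:=C_c^\infty(B,\Hom_\mK(S^+,S^-)),
\]
and then imitate the potential by a change of the metric. A
\emph{$k$-frame} is a section of $\Hom_\mK(\mK^k,S^+M)$.

\begin{lemma}
\label{lem_model}
There are $V\in\cV$ and a $k$-frame $\Psi'$ with $(D+V)\Psi'=0$ such that
$\Psi'$ is injective at some point of $B$ and meets the maps of rank $k-1$
transversely at some point $p_1$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the $k$-frame given by a basis of $\cH_g$. In a small ball
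$B'\subset B$ around $p$ we change it to a frame $\tilde\Psi$ which is
injective on $B'$ and equal to $\Psi(p)$ near $p$. Put
$A_0:=E_1^{-1}\Psi(p)\colon\mK^k\to S^-$, and let $v$ be the last basis
vector of $\mK^k$. The real subspace $L:=\mR^n\cdot A_0v$ of $S^+$ has
dimension $n$.

There is a $\mK$-linear map $\ell\colon S^+\to\mK^{r-k+1}$ which is
surjective on $L$. To see this, choose $\ell$ with maximal rank on $L$.
If it is not surjective on $L$, then by \eqref{eq_range} it annihilates a
non-zero $u\in L$. For $\ell'$ with $\ell'(u)\notin\ell(L)$ and small
$t\neq0$, the map $\ell+t\ell'$ then has larger rank on $L$, a
contradiction. Choose $A\colon\mK^k\to S^+$ with kernel $v\mK$ and image
$\ker\ell$.

The symmetric trace-free matrices
\[
\operatorname{diag}(1,\dots,1,1-n),\qquad
\operatorname{diag}(2,\dots,2,2-n,2-n)
\]
have determinants of opposite signs. By Hopf's theorem there is a vector
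field $Y$ with exactly two zeros $p_1$, $p_2$, which is affine with these
linear parts near the zeros and equals $E_1$ outside a compact set. After
rescaling, this compact set lies in the interior of the region where
$\tilde\Psi=\Psi(p)$. Near its zeros $Y$ is closed and divergence-free, so
$D(Y\cdot A_0)=0$ there. Let $\chi$ be a cut-off function which equals $1$
near $p_1$ and is supported in a small neighborhood of $p_1$. For small
$t>0$ put
\[
\Psi':=Y\cdot E_1^{-1}\tilde\Psi+t\chi A\quad\text{on }B',
\qquad\Psi':=\Psi\quad\text{elsewhere}.
\]
The support of $D\Psi'$ is a compact subset of $B'$ on which $\Psi'$ is
injective. So $V:=-(D\Psi')(\Psi'^*\Psi')^{-1}\Psi'^*$, extended by zero,
lies in $\cV$ and satisfies $(D+V)\Psi'=0$. Finally $\Psi'(p_1)=tA$, and
the derivative of $\Psi'v$ at $p_1$ has image $L$. As $L+\ker\ell=S^+$,
the intersection at $p_1$ is transverse.
\end{proof}

\begin{lemma}
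\label{lem_onto}
There are $V'\in\cV$ and a $\mK$-linear bundle automorphism $U$ of $S^+M$
such that $(D+V')U$ is surjective and its kernel is spanned by $\Psi'$.
\end{lemma}

\begin{proof}
Consider all operators $(D+V')U$ which annihilate $\Psi'$, where
$V'\in\cV$ and $U$ is the identity outside a compact subset of $B$. Choose
one whose kernel has minimal dimension. Replacing $\Psi'$ by $U\Psi'$, we
may assume that it is $P=D+V'$. Since the index is $k$, it suffices to
show that $P$ is surjective. Otherwise there are
$\Phi\in\ker P^*\setminus\{0\}$ and a spinor $\psi\in\ker P$ which is not
a constant linear combination of the columns of $\Psi'$.

Let $O\subset B$ be a ball on which $\Psi'$ is injective. By unique
continuation $\psi$ is not such a combination on $O$ either. So there is a
$\mK$-linear connection $\nabla'$ on $S^+M|_O$ with $\nabla'\Psi'=0$ and
$\nabla'\psi\not\equiv0$. Again by unique continuation, there is
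$x_0\in O$ with $\nabla'\psi(x_0)\neq0$ and $\Phi(x_0)\neq0$.

Let $\mathcal A:=\End_\mK(S^+)$. For $w\in C_c^\infty(O,\mathcal A)$ put
$\dot P:=\sum_jE_jw\nabla'_j$. The operator $P+t\dot P$ annihilates
$\Psi'$ and has the principal symbol of $D(1+tw)$. So for small $t$ it
belongs to our class, and by minimality its kernel has constant dimension.
Hence $\psi$ extends to a smooth family $\psi_t\in\ker(P+t\dot P)$ with
$\psi_t-\psi\perp\ker P$. Let $G$ be the Green operator of $P$. The terms
of order $t$ and $t^2$ in $(P+t\dot P)\psi_t=0$ give
$\dot\psi=-G\dot P\psi$ and
\[
\int\langle\dot PG\dot P\psi,\Phi\rangle=0 .
\]
Take $w=\chi(x)\cos(\lambda\langle\xi,x\rangle)w_0$ with $|\xi|=1$ and
$w_0\in\mathcal A$, and let $\lambda\to\infty$. The operator $\nabla'_jG$
is pseudodifferential of order $0$, with the even principal symbol
$\xi_j\xi^{-1}$. Since $\chi\in C_c^\infty(O)$ is arbitrary, we obtain at
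$x_0$
\begin{equation}
\label{eq_second}
\sum_l\langle\xi\,w_0\,\xi^{-1}E_l\,w_0\nabla'_l\psi,\Phi\rangle=0 .
\end{equation}

Let $\beta_l\colon S^-\to S^+$ be the $\mK$-linear map
$\nabla'_l\psi(x_0)\,\Phi(x_0)^*$. The $\beta_l$ are not all zero. Put
$a_l:=\xi^{-1}E_l$ and $c_l:=\beta_l\xi$, both in $\mathcal A$. Then
\eqref{eq_second} says that the real trace of $\sum_lw_0a_lw_0c_l$
vanishes. By polarization, $\sum_l(a_lw_0c_l+c_lw_0a_l)=0$ for all $w_0$.
Since $\mK$ is $\mR$ or $\mH$, the algebra $\mathcal A$ is central simple
over $\mR$. Hence $\sum_l(a_l\otimes c_l+c_l\otimes a_l)=0$ in
$\mathcal A\otimes_\mR\mathcal A$. The $a_l$ are linearly independent over
$\mR$, so $c_l=\sum_mM_{lm}a_m$ for a real skew-symmetric matrix $M$.

Because $\xi E_m\xi=E_m-2\xi_m\xi$, it follows that
$\beta_l=\sum_mN_{lm}E_m$ with a real matrix $N$ independent of $\xi$, and
that $N(1-2\xi\xi^t)$ is skew-symmetric for every unit vector $\xi$.
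Summing over an orthonormal basis shows that $(n-2)N$ is skew-symmetric.
Then $N\xi\xi^t$ is skew-symmetric of rank at most $1$, hence zero. So
$N=0$, a contradiction.
\end{proof}

Fix a real number $s>n$. Let $\cD$ be the closure, in the operator norm
from $W^{1,s}(S^+M)$ to $L^s(S^-M)$, of the set of operators $U'D^{g'}U$.
Here $g'$ is any metric on $M$, and $U$, $U'$ are smooth $\mK$-linear
isomorphisms between the spinor bundles for $g$ and $g'$. The set $\cD$ is
invariant under composition with smooth $\mK$-linear bundle automorphisms.

\begin{lemma}
\label{lem_approx}
For all $V\in\cV$ we have $D+V\in\cD$.
\end{lemma}

\begin{proof}
All error terms are measured in the operator norm, as $\lambda\to\infty$.
We start with a remark. Suppose that $V\in\cV$ and that $\cD$ contains
operators
\begin{equation}
\label{eq_osc}
D+V+Z(x,\lambda x)+o(1),
\end{equation}
where $Z(x,y)$ is a trigonometric polynomial in $y$ with coefficients in
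$\cV$ and mean value zero. Then $D+V\in\cD$. Indeed, there is a
trigonometric polynomial $u(x,y)$ with values in $\End_\mK(S^+)$ such that
$\sum_aE_a\partial_{y_a}u=-Z$. The automorphisms
$1+\lambda^{-1}u(x,\lambda x)$ are uniformly bounded on $W^{1,s}$, and
composing \eqref{eq_osc} with them from the right gives $D+V+o(1)$.

For $q\equiv3\bmod4$ put
$\cV_q:=C_c^\infty(B,\Lambda^3\oplus\Lambda^7\oplus\dots\oplus\Lambda^q)$.
For $q=n-1$ this gives all of $\cV$. We prove $D+\cV_q\subset\cD$ by
induction on $q$.

\emph{The case $q=3$.} Let $F$ be a small symmetric matrix function
supported in $B$. Let $g'$ be the metric for which the fields
$e_a:=\partial_a+\sum_bF_{ab}\partial_b$ are orthonormal, and let
$\rho\,dx$ be its volume element. In the trivialization given by this
frame,
\[
D^{g'}=\sum_aE_a\big(e_a+\tfrac12\dive^{g'}e_a\big)
+\frac18{\sum}'g'([e_a,e_b],e_c)E_aE_bE_c,
\]
where $\sum'$ runs over distinct $a,b,c$. The last term equals
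\[
\frac14{\sum}'\big(e_a(F)(1+F)^{-1}\big)_{bc}E_aE_bE_c .
\]
As $e_a(F)$ is symmetric, we obtain
\begin{align*}
\rho^{1/2}D^{g'}\rho^{-1/2}
={}&D+\sum_{a,b}E_a\big(F_{ab}\partial_b+\tfrac12\partial_bF_{ab}\big)\\
&-\frac14{\sum}'\big((\partial_aF)F\big)_{bc}E_aE_bE_c
+O(|F|^2|\partial F|).
\end{align*}
For each triple $I=(a,b,c)$ with $a<b<c$ choose $f_I\in C_c^\infty(B)$ and
a positive integer $\nu_I$, all $\nu_I$ being distinct. Let
$\chi\in C_c^\infty(B)$ equal $1$ on the supports of the $f_I$. Put
$H_I:=E_b\otimes E_b-E_c\otimes E_c$,
$H'_I:=E_b\otimes E_c+E_c\otimes E_b$ and
\[
F:=\lambda^{-1/2}\sum_I\big(f_I\cos(\lambda\nu_Ix_a)H_I
+\chi\sin(\lambda\nu_Ix_a)H'_I\big).
\]
Since $H_I$ and $H_I'$ annihilate $E_a$, the terms linear in $F$ are
$O(\lambda^{-1/2})$. So is the remainder. Up to $O(\lambda^{-1/2})$ the
quadratic term is a trigonometric polynomial in $\lambda x$. Products of
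terms with different $I$ have mean value zero. The term $I$ contributes
$\frac12\nu_If_I(H_I'H_I-H_IH_I')$ to the mean value of
$(\partial_aF)F$. So the mean value of the quadratic term is
$\frac12\sum_I\nu_If_IE_aE_bE_c$, which is an arbitrary element of
$\cV_3$. The initial remark now applies.

\emph{The step from $q$ to $q+4$.} Suppose that
$D+V_0+\cV_q\subset\cD$ for some $V_0\in\cV$. Write a basis monomial of
degree $q+4$ as $E_JE_iE_{J'}$, with disjoint index sets and $|J|=q$,
$|J'|=3$. Let $f,\chi\in C_c^\infty(B)$ with $\chi f=f$, and put
$a:=fE_J$, $a':=\chi E_{J'}$ and
\[
W:=a\cos(\lambda x_i)+a'\sin(\lambda x_i),\qquad
u:=E_i\big(a\sin(\lambda x_i)-a'\cos(\lambda x_i)\big).
\]
For $V\in V_0+\cV_q$ the set $\cD$ contains
\[
(D+V+\lambda^{1/2}W)(1+\lambda^{-1/2}u)=D+V+Wu+O(\lambda^{-1/2}).
\]
The elements $a$, $E_i$, $a'$ anticommute. So $Wu$ has mean value
$\frac12(a'E_ia-aE_ia')=-fE_JE_iE_{J'}$. By the initial remark, $\cD$
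contains $D+V_0-fE_JE_iE_{J'}+\cV_q$. Starting with $V_0=0$ and adding the
monomials one at a time, we get $D+\cV_{q+4}\subset\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, second part]
Near $\Psi'(p_1)$ the maps of rank $k-1$ are the zero set of a submersion
to $\mR^{d(r-k+1)}$. By Lemma~\ref{lem_model} there is a small disk of
dimension $d(r-k+1)$ through $p_1$ on which the composition of this
submersion with $\Psi'$ has degree $\pm1$. Hence every $k$-frame which is
$C^0$-close to $\Psi'$ fails to be injective somewhere.

The operator of Lemma~\ref{lem_onto} is surjective, and it lies in $\cD$
by Lemma~\ref{lem_approx}. Every operator close to it has a kernel spanned
by a frame which is close to $\Psi'$ in $W^{1,s}$, and hence in $C^0$.
These operators include one of the form $U'D^{g'}U$. They then also
include the corresponding operators for all metrics $C^1$-close to $g'$.
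Bundle isomorphisms preserve zeros, so none of these metrics lies in
$N^0(M)$.
\end{proof}

\section{Zero sets of Witten spinors}
\label{sec_witten}

Let $M$ be a connected spin manifold of dimension $n\geq3$ in which the
complement of a compact set is identified with the exterior of a ball in
$\mR^n$. Fix $\tau\in(\frac{n-2}2,n-2)$. Let $C^\infty_{-\tau}$ be the
Fr\'echet space of smooth sections which satisfy
$|\partial^\alpha u|\leq C_\alpha|x|^{-\tau-|\alpha|}$ on the end for all
$\alpha$. The asymptotically Euclidean metrics are those with
$g_{ij}-\delta_{ij}\in C^\infty_{-\tau}$. They form a convex set
$R_\tau(M)$, to which we give the topology of $C^\infty_{-\tau}$. On the
end we trivialize spinors by the Bourguignon--Gauduchon frame. We use the
standard elliptic theory in weighted spaces \cite{bartnik}.

\subsection{Asymptotically Euclidean metrics}

The operator $D\colon C^\infty_{-\tau}\to C^\infty_{-\tau-1}$ is Fredholm
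of index zero. Let $R^*_\tau(M)$ be the open set of metrics for which it
is invertible. By the Schr\"odinger--Lichnerowicz formula this set
contains all metrics with $\scal\geq0$. For $g\in R^*_\tau(M)$ and each
constant spinor $\sigma$ there is a unique harmonic spinor $\psi_\sigma$
with $\psi_\sigma-\sigma\in C^\infty_{-\tau}$ on the end. This is the
Witten spinor with value $\sigma$ at infinity. The maps
$\sigma\mapsto\psi_\sigma(x)$ form a section $W^g$ of $\Hom_\mK(S,SM)$.

\begin{theorem}
\label{thm_ae}
The metrics for which $W^g$ is in general position are open and dense in
$R^*_\tau(M)$. Each $g\in R^*_\tau(M)$ is a limit of such metrics whose
scalar curvature is the product of $\scal^g$ and a positive function.
\end{theorem}

\begin{proof}
Let $g_0\in R^*_\tau(M)$. There is a compact set $Q$ outside which $W^g$
is invertible for all $g$ near $g_0$. This implies openness. Choose a
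relatively compact open set $\Omega\supset Q$, and a metric
$g\in R(\Omega)$ near $g_0$ as in Theorem~\ref{thm_local}. Let $\fH$ be
the module of Witten spinors in $\fS^0$, and let $G:=D^{-1}$. Under a
compactly supported variation $h$, a Witten spinor $\Psi$ varies by
$\dot\Psi=-G\dot D_h\Psi$. By Proposition~\ref{prop_onto} the variations
of $W^g(p)$ fill out $\Hom_\mK(S,S_pM)$ for each $p\in Q$. By compactness
and Lemma~\ref{lem_param} there are metrics $g'\in R(\Omega)$, arbitrarily
close to $g_0$, for which $W^{g'}$ is in general position.

For $g'$ close to $g_0$ the equation
\[
\tfrac{4(n-1)}{n-2}\Delta^{g'}u+(\scal^{g'}-\scal^{g_0})u=0,
\qquad\Delta=d^*d,
\]
has a solution with $u-1$ small in $C^\infty_{-\tau}$. The metric
$u^{4/(n-2)}g'$ has scalar curvature $u^{-4/(n-2)}\scal^{g_0}$. Its Witten
spinors are those of $g'$ multiplied by $u^{-(n-1)/(n-2)}$, so they are
still in general position.
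\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_witten}(1)]
For $n=3$ we have $\mK=\mH$ and $r=1$. The zero map has codimension $4$,
so general position means that no non-trivial Witten spinor has a zero. It
remains to show that $R^*_\tau(M)$ is dense in $R_\tau(M)$. The Dirac
operator depends analytically on the parameter along a segment of metrics.
By analytic Fredholm theory it therefore suffices to show that
$R^*_\tau(M)$ is not empty.

Compactify $M$ by one point, using the chart $y=x/|x|^2$. By
Theorem~\ref{thm_adh} the compactification has a metric without harmonic
spinors. By openness in the $C^1$-topology, and after applying a
diffeomorphism, we may take this metric to be $|dy|^2$ near $y=0$. A
conformal change gives a metric on $M$ which is $|dx|^2$ near infinity.
A decaying harmonic spinor for this metric is $O(|x|^{-2})$. It
corresponds to a bounded harmonic spinor on the punctured
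compactification, which extends across the puncture. So it vanishes.
\end{proof}

\subsection{Vacuum initial data}

From now on $n=3$. Vacuum initial data are pairs $(g,K)$, with
$g\in R_\tau(M)$ and a symmetric tensor $K\in C^\infty_{-\tau-1}$, such
that
\[
\cC(g,K):=\big(\scal^g-|K|^2+(\tr K)^2,\ \dive K-d\tr K\big)=0 .
\]
They carry the topology of $C^\infty_{-\tau}\times C^\infty_{-\tau-1}$.
On the complex spinor bundle $\Sigma M$ of rank $2$, Witten's equation
reads
\[
L\psi:=D\psi+\tfrac i2(\tr K)\psi=0 .
\]
The opposite chirality corresponds to replacing $K$ by $-K$. For vacuum
data $L\colon C^\infty_{-\tau}\to C^\infty_{-\tau-1}$ is an isomorphism
\cite{witten,pt}. So there is a unique solution $\psi$ with a given value
$\sigma\neq0$ at infinity.

The metric can no longer be varied freely, and Theorem~\ref{thm_local} is
not available. Instead we will argue directly at the pole of Green's
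function. Let $\cC'$ be the linearization of $\cC$ at given vacuum data.
The following lemma is standard, and we recall the argument of Corvino and
Schoen \cite{cs}.

\begin{lemma}
\label{lem_constraints}
The map
$\cC'\colon C^\infty_{-\tau}\times C^\infty_{-\tau-1}\to C^\infty_{-\tau-2}$
has a continuous right inverse $R$. Every finite-dimensional subspace of
$\ker\cC'$ is tangent to a smooth family of vacuum data.
\end{lemma}

\begin{proof}
For a function $u$ and a vector field $Y$ put
\[
\mathcal E(u,Y):=\big(ug,\ \mathcal L_Yg-\tfrac23(\dive Y)g\big).
\]
Then $\cC'\mathcal E$ is an elliptic system of second order, and it is
Fredholm from $C^\infty_{-\tau}$ to $C^\infty_{-\tau-2}$. Its cokernel
consists of smooth pairs $(N,X)$ which decay at infinity. The equation
$\cC'^*(N,X)=0$ has no non-trivial decaying solutions \cite{bc,cs}. So
there is a finite-dimensional space $Z$ of smooth compactly supported
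variations such that $\cC'(Z)$ complements the image of $\cC'\mathcal E$.
This gives $R$.

For small $z$ in the given subspace we solve
$\cC((g,K)+z+\mathcal E(u,Y)+z')=0$ by the implicit function theorem in
weighted H\"older spaces. Here $z'\in Z$, and $(u,Y)$ lies in a complement
of $\ker\cC'\mathcal E$. The correction has vanishing derivative at $z=0$.
The system is elliptic in $(u,Y)$, so the solutions are smooth and depend
smoothly on $z$ in all weighted norms.
\end{proof}

\begin{lemma}
\label{lem_flat}
On Euclidean $\mR^3\setminus\{0\}$ let
$\varphi_0:=x\cdot\gamma/|x|^3$ with $\gamma\neq0$. Let $P$ be a harmonic
spinor which is a homogeneous polynomial of degree $m\geq1$. If
$T(P,\varphi_0)=0$, then $P=0$.
\end{lemma}

\begin{proof}
The spinors $\varphi_0$ and $E_i\varphi_0$ form a real basis at each
point. So $P=(f+Y)\cdot\varphi_0$, with a real function $f$ and a vector
field $Y$, both homogeneous of degree $m+2$. For a constant vector $X$ we
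have
\[
\partial_X\varphi_0=-|x|^{-2}(X\cdot x+3\langle X,x\rangle)\cdot\varphi_0 .
\]
Vectors and bivectors act skew-symmetrically, so $f$ does not contribute
to $T$, and one computes
\[
\frac{T(X,X)}{|\varphi_0|^2}=-\langle X,\partial_XY\rangle
+\frac2{|x|^2}\big(|X|^2\langle Y,x\rangle-\langle X,x\rangle\langle X,Y\rangle\big).
\]
Thus $T=0$ means
$\langle X,\partial_X(|x|^2Y)\rangle=2|X|^2\langle Y,x\rangle$ for all
$X$. In particular $|x|^2Y$ is a conformal Killing field. Such fields are
polynomials of degree at most $2$, while $|x|^2Y$ is homogeneous of degree
$m+4$. Hence $Y=0$. Now $0=DP=\operatorname{grad}f\cdot\varphi_0$, so $f$
is constant. By homogeneity $f=0$.
\end{proof}

\begin{proposition}
\label{prop_vacuum}
Let $\psi$ be a non-trivial Witten spinor for vacuum data, and let
$\psi(p)=0$. Then the map $\ker\cC'\to\Sigma_pM$,
$(h,\kappa)\mapsto\dot\psi(p)$, is surjective.
\end{proposition}

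\begin{proof}
For any variation $(h,\kappa)$ of $(g,K)$ we have
$\dot\psi=-L^{-1}\dot L\psi$, where
$\dot L=\dot D_h+\frac i2(\tr\kappa-\langle h,K\rangle)$. Suppose that for
some $\gamma\neq0$ the continuous real functional
$\ell(h,\kappa):=\langle\dot\psi(p),\gamma\rangle$ vanishes on $\ker\cC'$.
Then $\ell=\ell R\,\cC'$. The functional $\ell R$ defines a pair of
distributions $(N,X)$, consisting of a function and a vector field.

Let $\varphi$ be the distribution
$\zeta\mapsto\langle(L^{-1}\zeta)(p),\gamma\rangle$. It satisfies
$L^*\varphi=\gamma\delta_p$, and hence has the expansion \eqref{eq_green}.
By unique continuation $\psi$ vanishes at $p$ to a finite order $m\geq1$.
Its leading Taylor term $P\neq0$ is harmonic for the Euclidean metric. In
a normal trivialization,
\[
|\partial^\alpha(\psi\otimes\varphi)|\leq C_\alpha|x|^{m-2-|\alpha|}.
\]
So $\psi\otimes\varphi$ lies in the Sobolev space $H^{m-1}$ near $p$, and
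$T:=T(\psi,\varphi)$ is locally integrable. Away from $p$, the spinors
$D\psi$ and $D\varphi$ are multiples of $\psi$ and $\varphi$ by smooth
functions. In particular $\tr T\in H^{m-1}$. For compactly supported
variations we have
$\ell(h,\kappa)=-\int\langle\dot L\psi,\varphi\rangle$. Hence
\eqref{eq_pairing} shows that, as distributions near $p$,
\[
\cC'^*(N,X)\equiv(\tfrac14T,0)\mod H^{m-1}.
\]
Written out, this system has the form
\begin{align}
\label{eq_N}
\nabla^2N-(\tr\nabla^2N)g+\Lambda_1(N,X,\nabla X)&\equiv\tfrac14T,\\
\label{eq_X}
-\tfrac12\mathcal L_Xg+(\dive X)g+\Lambda_2(N)&\equiv0
\end{align}
modulo $H^{m-1}$, where $\Lambda_1$ and $\Lambda_2$ are smooth bundle
maps.

Suppose that $N\in H^t$ near $p$, and put $t':=\min(t,m-1)$. The operator
acting on $X$ in \eqref{eq_X} has injective symbol, so $X\in H^{t'+1}$.
The trace of \eqref{eq_N} then gives $N\in H^{t'+2}$. By iteration,
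$N\in H^{m+1}$ and $X\in H^m$. Now \eqref{eq_N} shows that
$T\in H^{m-1}$.

Let $T_0:=T(P,\varphi_0)$ be the Euclidean energy-momentum tensor, with
$\varphi_0$ as in Lemma~\ref{lem_flat}. By \eqref{eq_green},
\[
\big|\partial^\alpha\big(T+\tfrac1{4\pi}T_0\big)\big|
\leq C_\alpha|x|^{m-2-|\alpha|},
\]
so $T_0\in H^{m-1}$ near $0$. But $T_0$ is homogeneous of degree $m-3$.
Its derivatives of order $m-1$ are homogeneous of degree $-2$, and are
square integrable near $0$ only if they vanish. Thus $T_0$ is a
polynomial, and so $T_0(-x)=(-1)^{m-3}T_0(x)$. On the other hand
$\varphi_0$ is odd, so the definition of $T_0$ gives
$T_0(-x)=(-1)^mT_0(x)$. Hence $T_0=0$, which contradicts
Lemma~\ref{lem_flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_witten}(2)]
The Witten spinor depends continuously on the data, and locally uniformly
in the data it has no zeros outside a compact set. So the condition is
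open. Now let any vacuum data be given. The zero set of $\psi$ is compact.
By Proposition~\ref{prop_vacuum} there is a finite-dimensional subspace of
$\ker\cC'$ on which $(h,\kappa)\mapsto\dot\psi(p)$ is surjective at all
zeros $p$. Let $(g_z,K_z)$ be a family of vacuum data tangent to this
subspace, as in Lemma~\ref{lem_constraints}. For small $z$ the map
$(z,x)\mapsto\psi_z(x)$ is transverse to the zero section. Hence $\psi_z$
is transverse to the zero section for almost all small $z$. Since
$\Sigma M$ has real rank $4$, these $\psi_z$ have no zeros.
\end{proof}

\subsection{Witten spinors on a punctured lens space}
\label{sec_example}

Let $\zeta:=e^{2\pi i/5}$, and let $\bar M$ be the quotient of the round
sphere $S^3\subset\mC^2$ by $(z,w)\mapsto(\zeta z,\zeta^2w)$. The map
$f[z,w]:=[z,\zeta w]$ is an isometry of order $5$. It fixes the circle
$C_1:=\{w=0\}$ pointwise and rotates its normal planes by $2\pi/5$. Since
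$f[z,w]=[\zeta^2z,w]$, it also fixes the circle $C_2:=\{z=0\}$ pointwise,
and there it rotates the normal planes by $4\pi/5$.

Choose $p\in C_1$, and let $\Gamma$ be Green's function of the conformal
Laplacian with pole $p$. On $M:=\bar M\setminus\{p\}$ let $g$ be the round
metric multiplied by $\Gamma^4$. This metric is complete, scalar-flat and
asymptotically Euclidean, so $(g,0)$ are vacuum data. The map $f$ is an
isometry of $g$ and acts on the end as a rotation by $2\pi/5$.

\begin{proposition}
Every Witten spinor of $(M,g)$ vanishes along $C_2$.
\end{proposition}

\begin{proof}
The spin structure is unique, so $f$ lifts to the spinor bundle. After a
change of sign the lift has order $5$. It acts on the Witten spinors as it
does on their values at infinity. The eigenvalues are therefore the fifth
roots of unity whose squares are $\zeta^{\pm1}$, namely $\zeta^{\pm2}$. At
a point of $C_2$ the eigenvalues on the fibre are the fifth roots of unity
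whose squares are $\zeta^{\pm2}$, namely $\zeta^{\pm1}$. Evaluation at
this point intertwines two actions which have no common eigenvalue, and
hence it is zero.
\end{proof}

So neither part of Theorem~\ref{thm_witten} extends to all metrics or to
all vacuum data.

\end{document}
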